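# A short proof of Fløystad's Koszul duality for unbounded complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U$ be an augmented filtered deformation of a Koszul algebra, and let $B$ be its dual dg algebra. Fløystad proved that the Koszul functors induce an equivalence between explicit quotients of the unbounded homotopy categories of $U$ and $B$. We deduce this directly from the exactness of the two classical Koszul complexes, by showing that two triangular operators are invertible. All complexes are treated at once, without truncations, limits of complexes or spectral sequences. The same argument gives Fløystad's descriptions of the quotients by free and cofree objects.

## 1. The theorem

Let $k$ be a field. Unadorned $\otimes$ and $\operatorname{Hom}$ are over $k$. Let $V$ be a finite-dimensional vector space with basis $(x_i)$ and dual basis $(\xi_i)$. Let $A=T(V)/(R)$, with $R\subset V\otimes V$, be a Koszul algebra. Given a linear map $\alpha:R\to V$, put
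$$U=T(V)/(\rho+\alpha(\rho):\rho\in R).$$
Filter $U$ by word length, and assume that the natural map $A\to\operatorname{gr}U$ is an isomorphism. Let $U_+$ be the kernel of the augmentation $U\to k$ that kills $V$.

We pair tensors in reverse order, so that $\langle\xi\otimes\xi',v\otimes v'\rangle=\xi'(v)\xi(v')$. Let $B=A^!=T(V^*)/(R^\perp)$, graded by word length. The map $\alpha^*:B_1=V^*\to R^*=B_2$ extends to a differential $d$ that makes $B$ a dg algebra ([Pr], [P1]; see the appendix). In $U\otimes B_2$ we have
$$\sum_{i,j}x_ix_j\otimes\xi_j\xi_i+\sum_i x_i\otimes d\xi_i=0, \tag{1}$$
since the left side evaluated at $\rho\in R$ is $\rho+\alpha(\rho)$.

For a graded vector space $X$, define a graded left $B$-module by
$$\operatorname{Hom}(B,X)^p=\prod_{r\ge0}\operatorname{Hom}(B_r,X^{p+r}),\qquad (b'f)(b)=f(bb').$$
A dg $B$-module is *cofree* if its underlying graded module has this form. A complex of $U$-modules is *free* if each of its terms is free.

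For a left dg $B$-module $N$ and a complex $M$ of left $U$-modules, the Koszul functors are
$$F(N)=U\otimes N,\qquad \partial(u\otimes y)=u\otimes d_Ny+\sum_i ux_i\otimes\xi_iy, \tag{2}$$
$$G(M)=\operatorname{Hom}(B,M),\qquad (\partial f)(b)=(-1)^{|b|}\Big(d_Mf(b)-f(db)-\sum_i x_if(\xi_ib)\Big). \tag{3}$$

By (1), the operator (2) squares to zero. Thus $F(B)$ is a dg $U$–$B$-bimodule, and these formulas spell out
$$F=F(B)\otimes_B-,\qquad G=\operatorname{Hom}_U(F(B),-).$$
The sign convention in (3) is immaterial. Multiplying the $r$-th factor of $G(M)^p$ by $(-1)^{pr}$ gives the usual Hom differential, and multiplying it by $(-1)^r$ gives the one displayed in [F, §2.3].

As tensor and Hom functors, $F$ and $G$ induce adjoint triangulated functors between the unbounded homotopy categories $\mathsf K(B)$ and $\mathsf K(U)$. The unit and counit are
$$\eta_N:N\to GF(N),\quad \eta_N(y)(b)=1\otimes by,$$
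$$\varepsilon_M:FG(M)\to M,\quad \varepsilon_M(u\otimes f)=uf(1).$$
Substitution gives the triangle identities
$$\varepsilon_{FN}\circ F\eta_N=1,\qquad G\varepsilon_M\circ\eta_{GM}=1. \tag{4}$$

Define thick subcategories
$$\mathcal N_B=\{N\in\mathsf K(B): N\text{ and }F(N)\text{ are acyclic}\},$$
$$\mathcal N_U=\{M\in\mathsf K(U): M\text{ and }G(M)\text{ are acyclic}\}.$$
Let $\mathsf K_{\rm cof}\subset\mathsf K(B)$ and $\mathsf K_{\rm free}\subset\mathsf K(U)$ be the full triangulated subcategories of cofree and free objects.

**Theorem** (Fløystad).

1. *The maps $\eta_N$ and $\varepsilon_M$ are quasi-isomorphisms for all $N$ and $M$.*
2. *The functors $F$ and $G$ descend to an adjoint equivalence of triangulated categories*
$$\mathsf K(B)/\mathcal N_B\ \rightleftarrows\ \mathsf K(U)/\mathcal N_U.$$
3. *They also give an adjoint equivalence*
$$\mathsf K_{\rm cof}/(\mathsf K_{\rm cof}\cap\mathcal N_B)\ \rightleftarrows\ \mathsf K_{\rm free}/(\mathsf K_{\rm free}\cap\mathcal N_U),$$
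*and the inclusions induce equivalences from these quotients to those in part 2.*
4. *A cofree $I$ lies in $\mathcal N_B$ if and only if $I$ and $\operatorname{Hom}_B(k,I)$ are acyclic. A free $P$ lies in $\mathcal N_U$ if and only if $P$ and $k\otimes_UP$ are acyclic.*

*If $V$ is graded by an abelian group $\Lambda$ and the relations of $U$ are homogeneous, the same statements hold for $\Lambda$-graded modules.*

Part 2 is the main theorem of [F], Corollary 4.5 in the numbering of the preprint. The other parts are its Proposition 4.3 and Corollaries 5.2, 5.6 and 5.9.

## 2. Earlier proofs, and what is new

Beilinson, Ginzburg and Soergel [BGS], extending [BGG], proved the homogeneous equivalence for graded complexes satisfying boundedness conditions.

Fløystad [F] first proves that $FG(M)$ resolves $M$ when $M$ is a single module. He extends this in four stages, to bounded, bounded above, bounded below and arbitrary complexes, using direct and inverse limits. The unit requires a second sequence of reductions. He then constructs the adjunction on the quotients by a calculus of fractions. Part 4 needs further truncation arguments.

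The most recent direct treatment I know is that of Bellamy, Castellan and Goodbody [BCG], who allow curvature and a semisimple base ring. Their proof for the counit (Theorem 4.13) follows Fløystad's, using truncations, colimits and the Milnor exact sequence. They compare $F(I)$ with $\operatorname{Hom}_B(k,I)$ by a separate spectral sequence argument.

Lefèvre-Hasegawa [L] and Positselski [P2], [P3] prove very general dualities with coderived or contraderived categories. Positselski's proofs use successive filtrations and the theory of co- and contraacyclic objects. These equivalences use direct sums in both functors, or products in both. Fløystad's pair has a sum in $F$ and a product in $G$, and his quotient categories are defined differently.

**What is new here is the proof.** We reverse the order of [F] and begin by computing the cohomology of $F(I)$ for cofree $I$, and of $G(P)$ for free $P$. In each case we apply a contraction $h$ of a homogeneous Koszul complex directly to the whole unbounded complex. The operator $\partial h+h\partial$ is then triangular with respect to the word lengths in $U$ and $B$. These lengths are nonnegative whatever the cohomological degrees are, so boundedness never enters. No special case has to be proved first, not even the exactness of the nonhomogeneous Koszul complex. All four parts of the theorem follow formally.

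Reusing a contraction for a perturbed differential is the idea behind the homological perturbation lemma. See [C], and see [H], [T] for uses in other forms of Koszul duality. We need only the one-line observation (A) below. Taking leading terms in $U$ goes back to Priddy [Pr] and is also used in [F]. The recursion in the proof of (b) below is akin to the acyclic assembly lemma [W, 2.7.3].

## 3. The proof

### The Koszul contractions

For $n,r\ge0$, put $C_{n,r}=\operatorname{Hom}(B_r,A_n)=A_n\otimes B_r^*$. The left and right Koszul differentials $\kappa,\kappa':C_{n,r}\to C_{n+1,r-1}$ are
$$(\kappa\phi)(b)=\sum_i\phi(b\xi_i)\,x_i,\qquad (\kappa'\phi)(b)=-(-1)^{|b|}\sum_i x_i\,\phi(\xi_ib).$$
Koszulity of $A$ says that both complexes are exact once the summand $C_{0,0}=k$ is removed. This is one of its standard equivalent definitions ([BGS, Theorem 2.6.1 and Proposition 2.2.1]; see the appendix). Exact complexes of vector spaces are contractible. So there are linear maps $h,h':C_{n,r}\to C_{n-1,r+1}$ with
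$$\kappa h+h\kappa=1=\kappa'h'+h'\kappa'\qquad\text{on }C_{n,r},\quad (n,r)\ne(0,0). \tag{5}$$

Choose a linear splitting of the filtration of $U$. This identifies $U$ with $\bigoplus_{n\ge0}A_n$, and we arrange that $U_+=\bigoplus_{n>0}A_n$. Since $\operatorname{gr}U=A$,
$$\text{for }a\in A_n,\text{ the products }ax_i\text{ and }x_ia\text{ in }U\text{ agree with those in }A\text{ modulo }A_{\le n}. \tag{6}$$

We use two elementary observations.

**(A)** *A complex $(Q,\partial)$ is acyclic if $\partial s+s\partial$ is bijective for some linear map $s$ of degree $-1$.* Indeed, this operator is then a null-homotopic automorphism of $Q$.

**(B)** *If a linear operator $e$ on a direct sum indexed by $n\ge0$ lowers $n$, then $1+e$ is bijective.* Here "lowers $n$" means that each summand is mapped into the sum of the preceding ones. The inverse is $\sum_{j\ge0}(-e)^j$, which is a finite sum on each element.

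### The cohomology of $F(I)$ and $G(P)$

Identify $\operatorname{Hom}_B(k,I)$ with the subcomplex of $I$ annihilated by $B_{>0}$.

**Proposition.**

*(a) For every cofree $I$, the map $\iota:\operatorname{Hom}_B(k,I)\to F(I)$, $z\mapsto1\otimes z$, is a quasi-isomorphism.*

*(b) For every free $P$, the map $\pi:G(P)\to k\otimes_UP$, $f\mapsto1\otimes f(1)$, is a quasi-isomorphism.*

*Proof.* Both are chain maps, by (2) and (3). Below, $\kappa,\kappa',h,h'$ act termwise on the tensor factors $C_{n,r}$.

(a) Write $I=\operatorname{Hom}(B,X)$ as a graded module. Since $A_n$ and $B_r$ are finite-dimensional,
$$F(I)^p=\bigoplus_{n\ge0}\ \prod_{r\ge0}C_{n,r}\otimes X^{p+r}.$$
The map $\iota$ is the inclusion of the term $(n,r)=(0,0)$. We show that its cokernel is acyclic.

The term $1\otimes d_I$ in (2) preserves $n$. Hence, by (6), we have $\partial=\kappa+\delta$, where $\delta$ does not raise $n$. On the cokernel, (5) gives
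$$\partial h+h\partial=1+(\delta h+h\delta).$$
The operator in parentheses lowers $n$, because $h$ does. Apply (B) and then (A).

(b) Write $P=U\otimes X$ as a graded module. Now
$$G(P)^p=\prod_{r\ge0}\ \bigoplus_{n\ge0}C_{n,r}\otimes X^{p+r},$$
and $\pi$ is the projection onto the term $(n,r)=(0,0)$. We show that its kernel is acyclic.

By (3) and (6), we have $\partial=\kappa'+\delta_1+\delta_2$ on the kernel. Here $\delta_2=\pm d_P$ preserves $r$, while $\delta_1$ lowers $r$ by one and does not raise $n$. Put $e_j=\delta_jh'+h'\delta_j$. Then (5) gives
$$\partial h'+h'\partial=1+e_1+e_2,$$
where $e_1$ preserves $r$ and lowers $n$, and $e_2$ raises $r$ by one. All these maps act factor by factor on the product over $r$. So the equation $(1+e_1+e_2)y=z$ reads
$$(1+e_1)y_0=z_0,\qquad (1+e_1)y_r=z_r-e_2y_{r-1}\quad(r\ge1).$$
By (B), $1+e_1$ is bijective on each factor. The equations therefore have exactly one solution $(y_0,y_1,\dots)$ for each $z$. Apply (A). ∎

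### Proof of the theorem

Note that $G(M)$ is always cofree and $F(N)$ is always free.

*Part 1.* The composites
$$M=\operatorname{Hom}_B(k,GM)\xrightarrow{\ \iota\ }FG(M)\xrightarrow{\ \varepsilon\ }M,$$
$$N\xrightarrow{\ \eta\ }GF(N)\xrightarrow{\ \pi\ }k\otimes_UF(N)=N$$
are identity maps. Since $\iota$ and $\pi$ are quasi-isomorphisms, so are $\varepsilon$ and $\eta$.

*Part 2.* If $N\in\mathcal N_B$, then $F(N)$ is acyclic by definition, and $GF(N)$ is acyclic by part 1. Thus $F(\mathcal N_B)\subset\mathcal N_U$, and likewise $G(\mathcal N_U)\subset\mathcal N_B$. Hence $F$ and $G$ descend to the quotients. So do $\eta$, $\varepsilon$ and the identities (4), because naturality with respect to an invertible morphism implies naturality with respect to its inverse.

By part 1 and (4), all of $\eta_N$, $F\eta_N$, $\varepsilon_M$ and $G\varepsilon_M$ are quasi-isomorphisms. This says that the cone of $\eta_N$ lies in $\mathcal N_B$ and the cone of $\varepsilon_M$ lies in $\mathcal N_U$. So the unit and counit become isomorphisms in the quotients.

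*Part 3.* The adjunction restricts to $\mathsf K_{\rm cof}$ and $\mathsf K_{\rm free}$, where the proof of part 2 applies unchanged. On the quotients, $\eta$ and $\varepsilon$ then exhibit $GF$ and $FG$ as quasi-inverses of the two inclusions.

*Part 4.* This is immediate from the Proposition.

In the $\Lambda$-graded case, choose the basis, the splitting of $U$ and the maps $h,h'$ to be homogeneous. Products are formed in each $\Lambda$-degree separately, and the same proof applies. ∎

**Remark.** The proof of (a) uses neither the augmentation nor the equation $d_I^2=0$. If the relations of $U$ have constant terms, then $B$ is a curved dg algebra, and $F(I)$ and $\operatorname{Hom}_B(k,I)$ are still complexes for a curved dg module $I$. So the same lines prove (a), and hence that the counit is a quasi-isomorphism, in the curved case. This recovers [BCG, Theorem 4.13] over a field.

## Appendix. The two standard prerequisites

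The following classical facts underlie the earlier proofs as well. We include their proofs for completeness.

**Exactness of the Koszul complexes.** In [F], $A$ is called Koszul if $k$ has a graded free resolution with terms $A\otimes W_r$, where $W_r$ sits in degree $r$. Then $W_0=k$ and $W_1=V$. For $r\ge1$, the part of the resolution of degree $r+1$ gives an exact sequence
$$0\to W_{r+1}\to V\otimes W_r\to A_2\otimes W_{r-1}.$$
Inductively, this identifies $W_{r+1}$ with $(V\otimes W_r)\cap(R\otimes W_{r-1})$ inside $V^{\otimes(r+1)}$. Hence
$$W_r=\bigcap_j V^{\otimes j}\otimes R\otimes V^{\otimes(r-2-j)}=B_r^*,$$
and the differential multiplies the first tensor factor of $W_r$ into $A$. This differential is $\kappa$.

The resolution also shows that $\operatorname{Tor}^A_r(k,k)$ is concentrated in degree $r$. So the minimal graded free resolution of the right module $k$ also has its $r$-th term generated in degree $r$. The mirror argument identifies its differential with $\kappa'$, up to sign.

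**The differential on $B$.** Extend $\alpha^*$ to an odd derivation $d:T(V^*)\to B$. Let $\tau=\sum_i x_i\otimes\xi_i\in U^{\rm op}\otimes T(V^*)$, and let $\bar\tau$ be its image in $U^{\rm op}\otimes B$. Identity (1), which involves only $\alpha^*$, says that $d\tau=-\bar\tau^2$. Therefore $d(\tau^2)=-\bar\tau^3+\bar\tau^3=0$.

Since $A_2=U_{\le2}/U_{\le1}$, every element of $R^\perp=A_2^*$ has the form $(\lambda\otimes1)(\tau^2)$ for some $\lambda\in U^*$. Thus $d(R^\perp)=0$, and $d$ descends to $B$. Finally, $d^2\bar\tau=-d(\bar\tau^2)=0$. The $x_i$ are linearly independent in $U$, so the derivation $d^2$ kills every $\xi_i$ and is zero.
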